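\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Explicit symplectic structures on biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
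\maketitle

\begin{abstract}
We give a short proof of the theorem of Goertsches, Konstantis and Zoller that about half of the equal rank torus biquotients $G//T$ of compact simple Lie groups are symplectic. The symplectic form is induced by the differential of an explicit one-form on $G$, and its nondegeneracy comes down to one inequality. The same formula yields the moment maps, and it applies to three further biquotients, of $\SU(4)$, $\spin(7)$ and $\spin(9)$.
\end{abstract}

\section{Introduction}

A closed subgroup $H\subset G\times G$ acts on the compact Lie group $G$ from both sides. If the action is free, the quotient manifold $G//H$ is known as a biquotient. For simple $G$, Eschenburg \cite{EschHab} determined the freely acting tori $T$ of dimension $\rank G$; an English account is given in \cite{Ziller}. The spaces $G//T$ generalize the full flag manifolds, and one may ask how much of the symplectic and K\"ahler geometry of flag manifolds they retain.

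The K\"ahler question goes back to Kapovitch \cite{Kapovitch}. For the six-dimensional Eschenburg flag a positive answer is contained in work of Eschenburg \cite{Esch92} and of Escher and Ziller \cite{EZ}. Goertsches, Konstantis and Zoller \cite[Theorem 2.2]{GKZ} then proved that about half of the spaces in Eschenburg's list are symplectic. They enlarge $T$ to a group $H$, identify $G//H$ with a complex projective space case by case, and apply Thurston's theorem on symplectic fibrations \cite{Thurston} to $G//T\to G//H$. Thurston's hypothesis is verified with the Serre spectral sequence and the known cohomology of biquotients. For $\spin(2n)$, freeness and connectedness of $H$ require a further argument with coverings. We know of no other proof in the literature. Ishida and Kasuya \cite{IK} have since constructed explicit K\"ahler structures on certain orbifold quotients $\SU(3)//T^2$, but the only free actions satisfying their hypothesis are one-sided.

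In this paper we prove the theorem of \cite{GKZ} directly, see Theorem \ref{main} below. In each of its cases $G$ acts transitively on a sphere, and $T$ induces a Hopf action on that sphere. Let $\eta$ be the pullback to $G$ of the standard contact form, and let $\beta$ be a suitable left-invariant one-form. Up to an additive constant there is one function $f$ for which
\[
\alpha=\beta+f\eta
\]
is constant on the action fields of $T$. We check that, once $f$ is large enough, the kernel of $d\alpha$ is exactly the tangent space to the $T$-orbits. This treats the three families at once. The tools are Cartan's formula, the Maurer--Cartan equation and linear algebra; no cohomology and no theorem on symplectic fibrations is needed.

Two of the ideas are borrowed. The groups $H$, and the Hopf actions behind them, are those of \cite{EschHab} and \cite{GKZ}. Obtaining a symplectic form by differentiating a connection form is the idea of minimal coupling, due to Sternberg \cite{Sternberg} and Weinstein \cite{Weinstein}, see Remark \ref{coupling}. What we add is a formula for this form on the biquotients in question, simple enough that all of its properties can be verified by hand.

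The proof occupies Section \ref{construction} and the first part of Section \ref{examples}. The rest of Section \ref{examples} gives an explicit bound for the constant in $f$, three examples not listed in \cite{GKZ}, and the passage to groups that are not simply connected. In Section \ref{hamiltonian} we read off invariance and moment maps from the formula, and recover Tolman's trapezoid \cite{Tolman} together with its edge lengths. We do not address the other spaces in Eschenburg's list, nor the existence of K\"ahler structures.

\section{Symplectic structures on biquotients}

Throughout, $G$ is a compact connected Lie group, on which $G\times G$ acts by $(h_l,h_r)\cdot g=h_lgh_r^{-1}$. As in \cite{GKZ}, we say that a closed subgroup acts \emph{freely} if each of its elements with a fixed point has the form $(z,z)$ with $z$ central. Such elements act trivially, so the quotient is a manifold. We identify $T_gG$ with $\fg$ by left translation. The action field of $(a;b)\in\fg\oplus\fg$ is then $g\mapsto\Ad_{g^{-1}}a-b$.

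\subsection{The construction}\label{construction}

Let $G$ act orthogonally on a Euclidean space $V$ of dimension $2m\geq4$, with inner product $(\cdot,\cdot)$, and suppose that the action is transitive on the unit sphere. Fix a unit vector $v$. Its stabilizer $L$ is connected because the sphere is simply connected. Let $T_L$ be a maximal torus of $L$. We assume that $(a;b)$ generates a circle $S\subset G\times G$, that $[b,\ft_L]=0$, and that the following holds.
\begin{itemize}
\item[(A)] There is an orthogonal complex structure $J$ on $V$ such that
\[
\exp(ta)\,g\exp(-tb)\,v=\exp(tJ)\,gv\qquad\text{for all } g\in G,\ t\in\R.
\]
\item[(B)] The element $\exp(2\pi a)$ is central in $G$.
\end{itemize}
Comparing (A) for $g\in L$ and for $g=1$ shows that $L$ fixes $\exp(-tb)v$. Thus $S$ normalizes $1\times L$, and we obtain compact connected groups
\[
T=(1\times T_L)\cdot S\ \subset\ H=(1\times L)\cdot S.
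\]
For $h=(\exp ta,\ l\exp tb)\in H$, with $l\in L$, condition (A) reads
\begin{equation}\label{hopf}
(h\cdot g)\,v=\exp(tJ)\,gv.
\end{equation}

\begin{lem}\label{extension}
The group $H$ has maximal torus $T$ and acts freely on $G$, and $G//H\cong\C P^{m-1}$.
\end{lem}

\begin{proof}
If $s(a;b)+(0;Y)$, with $s\in\R$ and $Y\in\fl$, centralizes the torus $T$, then $Y$ centralizes $\ft_L$ and hence lies in $\ft_L$. So $T$ is maximal. If $h=(h_l,h_r)$ as in \eqref{hopf} fixes $g$, then $t\in2\pi\mathbb Z$. By (B) the element $h_l$ is central, and so $h_r=g^{-1}h_lg=h_l$. Finally, the fibers of the submersion $g\mapsto gv$ are the orbits of $1\times L$. By \eqref{hopf}, the $H$-orbits are therefore the fibers of its composition with the Hopf fibration of $(V,J)$.
\end{proof}

Choose an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$ and put $\fm=\fl^\perp$. By transitivity, $X\mapsto Xv$ is an isomorphism $\fm\to v^\perp$. Let $\lambda\in\ft_L$ be regular, that is, with centralizer $\ft_L$ in $\fl$, and set
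\[
\kappa=\max\{\langle\lambda,[X,Y]\rangle : X,Y\in\fm,\ |Xv|=|Yv|=1\}.
\]
For a constant $C$ we define two one-forms and a function on $G$ by
\[
\beta_g(X)=\langle\lambda,X\rangle,\qquad \eta_g(X)=(Jgv,gXv),\qquad f(g)=C-\langle\Ad_g\lambda,a\rangle .
\]

\begin{thm}\label{form}
Let $C$ be so large that $2f>\kappa$ on $G$, and put $\alpha=\beta+f\eta$. Then $d\alpha$ is the pullback of a symplectic form $\omega$ on $G//T$.
\end{thm}

\begin{proof}
Let $R_g=\Ad_{g^{-1}}a-b$ be the action field of $(a;b)$. The tangent space of the $T$-orbit through $g$ is $\R R_g+\ft_L$. Differentiating (A) gives $gR_gv=Jgv$, so
\[
\eta(R)=1,\qquad \eta|_{\fl}=0 .
\]

We first show that $d\alpha$ descends. The form $\beta$ is $T$-invariant because the right components of $T$ fix $\lambda$. The form $\eta$ is the pullback under $g\mapsto gv$ of the one-form $(Jx,dx)$ on $V$, so it is $T$-invariant by \eqref{hopf}. As $R$ is $T$-invariant, so is $f=C-\langle\lambda,b\rangle-\beta(R)$, and hence so is $\alpha$. Moreover, the functions
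\[
\alpha(R)=C-\langle\lambda,b\rangle\qquad\text{and}\qquad\alpha(Y)=\langle\lambda,Y\rangle,\quad Y\in\ft_L,
\]
are constant. By Cartan's formula, the action fields of $T$ lie in the kernel of the invariant form $d\alpha$. Thus $d\alpha$ is the pullback of a closed two-form $\omega$ on $G//T$.

It remains to show that every $X\in\ker d\alpha_g$ is tangent to the orbit. After subtracting a multiple of $R_g$ we may assume $\eta(X)=0$. On $\ker\eta$ we have $d\alpha=f\,d\eta+d\beta$. Using the Maurer--Cartan equation for $d\beta$, we get
\begin{equation}\label{key}
0=d\alpha(X,Y)=2f(g)\,(JgXv,gYv)-\langle\lambda,[X,Y]\rangle\qquad\text{for all }Y\in\ker\eta_g.
\end{equation}
For $Y\in\fl$ this says $\langle X,[\lambda,Y]\rangle=0$. Since $\lambda$ is regular, $[\lambda,\fl]$ is the orthogonal complement of $\ft_L$ in $\fl$, and so $X\in\ft_L\oplus\fm$. After subtracting an element of $\ft_L$ we may assume $X\in\fm$. Now $gXv$ is orthogonal to $gv$ and $Jgv$, and hence so is $JgXv$. Therefore $JgXv=gYv$ for some $Y\in\fm\cap\ker\eta_g$. For this $Y$ we have $|Yv|=|Xv|$, and \eqref{key} gives
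\[
0\geq(2f(g)-\kappa)\,|Xv|^2 .
\]
Thus $Xv=0$, which means $X=0$.
\end{proof}

\begin{rem}\label{coupling}
The subspaces $\fm\cap\ker\eta_g$ form a connection on $G\to G//H$. The form $\alpha$ vanishes on them and is constant on the action fields of $H$, so it is a component of the connection form. In the language of \cite{Weinstein}, the last step of the proof shows that this component is fat, and $\omega$ is the associated coupling form. We make no use of this description.
\end{rem}

\subsection{Examples of symplectic biquotients}\label{examples}

\paragraph{Simply connected simple groups.}
We name the tori as in \cite{GKZ}. Let $e_j\in\mathfrak u(n)$ be the diagonal matrix whose only nonzero entry is $i$ in position $j$, and let $e=e_1+\dots+e_n$. The $e_j$ are also regarded as elements of $\mathfrak{sp}(n)$ and of $\mathfrak{so}(2n)\subset\mathfrak{so}(2n+1)$, by the standard inclusions. A prime denotes the trace-free part. For $G=\SU(n)$ and $1\leq k\leq\lfloor n/2\rfloor$ put
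\[
\tilde a=2(e_1+\dots+e_k),\qquad\tilde b=\tilde a+e_n-e_1,
\]
and let $S_{k2}$ be the torus with Lie algebra
\[
\fs_{k2}=\operatorname{span}\{(\tilde a';\tilde b'),\ (0;e_2-e_1),\dots,(0;e_{n-1}-e_1)\}.
\]
For $G=\SP(n)$, $n\geq2$, and $G=\spin(2n)$, $n\geq4$, let $S_2$ be the torus with Lie algebra
\[
\fs_2=\operatorname{span}\{(e;0),\ (0;e_1),\dots,(0;e_{n-1})\}.
\]

\begin{thm}[{\cite[Theorem 2.2]{GKZ}}]\label{main}
Let $(G,T)$ be one of $(\SU(n),S_{k2})$, $(\SP(n),S_2)$ and $(\spin(2n),S_2)$. Then there is a compact connected group $T\subset H\subset G\times G$, of the same rank as $T$ and $G$, which acts freely on $G$ and whose quotient $G//H$ is a complex projective space, hence symplectic. The biquotient $G//T$ admits a symplectic structure.
\end{thm}

\begin{proof}
We use the following data, where $v$ is always the last standard basis vector of $V$.
\[
\begin{array}{c|c|c|c|c}
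G&V&L&(a;b)&J\\ \hline
\SU(n)&\C^n&\SU(n-1)&(\tilde a';\tilde b')&\tilde a-e\\
\SP(n)&\HH^n&\SP(n-1)&(e;0)&e\\
\spin(2n)&\R^{2n}&\spin(2n-1)&(e;0)&e
\end{array}
\]
In each row $J$ is an orthogonal complex structure; in the first it is $\operatorname{diag}(iI_k,-iI_{n-k})$. The generator $(a;b)$ of $\ft$ is rational in the $e_j$, so it generates a circle. The other listed generators of $\ft$ span $(0;\ft_L)$ for the standard maximal torus of $L$, which commutes with $b$. Thus $T$ has the form considered in Section \ref{construction}, and $\dim T=\rank G$.

In the last two rows (A) holds trivially. So does (B), since $\exp(2\pi a)$ acts as the identity on $V$ and the kernel of the representation is central. In the first row, $\tilde a$ and $\tilde b$ have equal traces, so they differ from $a$ and $b$ by the same scalar matrix. As $\tilde bv=iv$, we obtain
\[
\exp(ta)\,g\exp(-tb)\,v=\exp(t\tilde a)\,g\exp(-t\tilde b)\,v=\exp(t(\tilde a-e))\,gv,
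\]
which is (A). Since $\exp(2\pi\tilde a)=1$, the matrix $\exp(2\pi a)$ is scalar, which is (B). Now apply Lemma \ref{extension} and Theorem \ref{form}.
\end{proof}

\begin{rem}\label{constant}
The constant can be made explicit. Take $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^*Y)$, computed with the matrices acting on $V$, and write $\lambda=\sum_{j<n}\lambda_je_j$. Deleting the last row and column of $X\in\fm$ leaves a scalar matrix, which is zero unless $G=\SU(n)$. So if $x$ and $y$ are the last columns of $X,Y\in\fm$ without their last entries, the upper left block of $[X,Y]$ is $yx^*-xy^*$. It follows that
\[
\langle\lambda,[X,Y]\rangle=2(\lambda Xv,Yv),\qquad\text{and hence}\qquad\kappa\leq2\max|\lambda_j|.
\]
Furthermore $\langle\Ad_g\lambda,a\rangle=\operatorname{Re}\operatorname{tr}(\lambda^*g^{-1}Jg)$; for $\SU(n)$ this holds because $a-J$ is scalar and $\lambda$ is trace-free. The entries of $g^{-1}Jg$ have modulus at most $1$, so this quantity is at most $2\sum|\lambda_j|$. Thus every $C>3\sum|\lambda_j|$ is admissible.
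\end{rem}

\paragraph{Three further examples.}
Eschenburg's list also contains the tori $S_1$ for $\spin(2n+1)$ and $S_{21}$ for $\SU(4)$, with Lie algebras
\begin{align*}
\fs_1&=\operatorname{span}\{(e_n;0),\ (0;e_1-e_n),\dots,(0;e_{n-1}-e_n)\},\\
\fs_{21}&=\operatorname{span}\{(2e_4';e_1'+e_4'),\ (0;e_2-e_1),\ (0;e_3-e_4)\}.
\end{align*}
In low rank these fit our construction, thanks to the transitive actions
\[
S^7=\spin(7)/\mathrm G_2,\qquad S^{15}=\spin(9)/\spin(7),\qquad S^5=\SU(4)/\SP(2).
\]
The first two come from the real spin representations, and the third from the covering $\SU(4)\to\SO(6)$, see \cite[7.13]{Besse}. The resulting groups $H$ are contained in Eschenburg's maximal extensions \cite[Table A]{Ziller}.

\begin{prop}
The biquotients $\spin(7)//S_1$, $\spin(9)//S_1$ and $\SU(4)//S_{21}$ admit symplectic structures.
\end{prop}

\begin{proof}
Let $y_j$ be the coordinates dual to the $e_j$. For $\spin(2n+1)$, $n=3,4$, the weights of $V$ are $\frac12(\pm y_1\pm\dots\pm y_n)$. Put $a=2e_n$, and choose $v$ in the real plane belonging to the weights $\pm\frac12(y_1+\dots+y_n)$. Then $v$ is annihilated by all $e_j-e_n$.

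For $\SU(4)$ the weights are $y_j+y_l$ with $j<l$. Put $a=2e_4'$, and choose $v$ in the real plane belonging to $\pm(y_1+y_2)$. Then $v$ is annihilated by $e_2-e_1$ and $e_3-e_4$. Their span contains $e_1'+e_4'$, so the first generator of $\fs_{21}$ may be replaced by $(a;0)$.

In each case the elements found to annihilate $v$ span an abelian subalgebra of $\fl$ of dimension $\rank L$, which we take as $\ft_L$. Every weight has the value $\pm1$ on $a$, so $a$ acts as an orthogonal complex structure $J$. Conditions (A) and (B), with $b=0$, follow as for $\spin(2n)$, and Theorem \ref{form} applies.
\end{proof}

\paragraph{Coverings.}
The next statement contains the descent assertion of \cite[Proposition 2.3]{GKZ}.

\begin{prop}
In the situation of Theorem \ref{form}, let $\Gamma\subset G$ be a finite central subgroup, and suppose that the image $\overline T$ of $T$ acts freely on $\overline G=G/\Gamma$. Then $\omega$ descends to a symplectic form on $\overline G//\overline T$.
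\end{prop}

\begin{proof}
Since $Jgv=gR_gv$, we can write
\begin{equation}\label{adjoint}
\alpha_g(X)=\langle\lambda,X\rangle+f(g)\,(R_gv,Xv).
\end{equation}
This depends on $g$ only through $\Ad_g$. Hence $\alpha$ descends to a $\overline T$-invariant form on $\overline G$, and the kernel of its differential is the tangent space to the $\overline T$-orbits.
\end{proof}

\section{Hamiltonian actions on biquotients}\label{hamiltonian}

\subsection{Invariant symplectic forms}

The centralizer $K$ of $H$ in $G\times G$ acts on $G//T$. In \cite[Section 3.1]{GKZ} an invariant symplectic form is produced by averaging. The form of Theorem \ref{form} is invariant as it stands.

\begin{prop}\label{moment}
In the cases of Theorem \ref{main}, the action of $K$ on $(G//T,\omega)$ is Hamiltonian. The component $\mu^\xi$ of the moment map is obtained by evaluating $\alpha$ on the action field of $\xi\in\mathfrak k$. In particular,
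\[
\mu^{(\xi_l;0)}(T\cdot g)=\langle\Ad_g\lambda,\xi_l\rangle+f(g)\,(Jgv,\xi_l\,gv).
\]
\end{prop}

\begin{proof}
An element $(k_l,k_r)\in K$ acts on left-trivialized tangent vectors by $\Ad_{k_r}$. It preserves $R$ and fixes $\lambda$, so it preserves $\beta$ and $f$. By \eqref{adjoint}, the pullback of $\alpha$ is given by the same formula with $v$ replaced by $k_r^{-1}v$. This unit vector is fixed by $L$, so it equals $vq$ for a unit scalar $q$ in $\C$, $\HH$ or $\R$, respectively. (For $\SU(2)=\SP(1)$ we use quaternionic scalars.) Right multiplication by $q$ is an isometry commuting with $G$, so $\alpha$ is $K$-invariant.

Consequently $\mu$ is $T$-invariant and $K$-equivariant, and Cartan's formula gives $\iota_\xi\omega=-d\mu^\xi$.
\end{proof}

\subsection{The moment map on the Eschenburg flag}

Consider $\SU(3)//S_{12}$, with $\lambda=e_1-e_2$ and the inner product of Remark \ref{constant}. Write $\delta_j=|g_{j1}|^2-|g_{j2}|^2$. Then $f=C-2\delta_1$ and $\kappa\leq2$, so $\omega$ is symplectic for all $C>3$. By Proposition \ref{moment}, the left action of the diagonal torus has the moment map $\sum\xi_je_j\mapsto\sum\xi_j\mu_j$, where
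\[
\mu_1=\delta_1+f|g_{13}|^2,\qquad\mu_2=\delta_2-f|g_{23}|^2,\qquad\mu_3=\delta_3-f|g_{33}|^2 .
\]
The six fixed points are represented by signed permutation matrices \cite[Section 3.3]{GKZ}. Label them by the rows $r,s$ in which the first and second columns have their nonzero entries. In the coordinates $(x,y)=(\mu_1-\mu_2,\mu_1-\mu_3)$ their images are
\[
\begin{array}{c|c||c|c||c|c}
r,s&(x,y)&r,s&(x,y)&r,s&(x,y)\\ \hline
2,1&(-2,\,C+1)&2,3&(C-1,\,C+1)&1,2&(2,\,C-1)\\
3,1&(C+1,\,-2)&3,2&(C+1,\,C-1)&1,3&(C-1,\,2)
\end{array}
\]
The moment image of a Hamiltonian torus action on a compact connected manifold is the convex hull of the images of the fixed points \cite{Atiyah,GS}. Here it is a trapezoid. The first four points, read column by column, are its vertices, and the last two lie in its interior. This is the shape found in \cite{GKZ} from the isotropy weights, now with its edge lengths.

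\begin{rem}
The unimodular affine map $(x,y)\mapsto(C+1-y,\ x+y-C+1)$ sends these six points to
\[
(0,0),\quad(2s_1+s_2,0),\quad(0,s_1+s_2),\quad(s_1,s_1+s_2),\quad(s_1,s_1),\quad(s_2,s_1),
\]
where $s_1=2$ and $s_2=C-1$. These are the images of the fixed points in the family of symplectic forms on Tolman's manifold \cite{Tolman} described by Lindsay and Panov \cite[Section 2.2]{LP}, whose parameters range over $0<s_1<s_2$. Up to scaling, the condition $C>3$ supplied by Theorem \ref{form} is exactly this range.
\end{rem}

\end{document}
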